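\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\PP}{\mathcal{P}}
\allowdisplaybreaks[4]

\begin{document}

\title[Blobbed topological recursion from a deformed involution]
{Blobbed topological recursion in genus 0\\ from a deformed involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hock and Wulkenhaar that their
involution identity is uniquely solvable and that its solution obeys
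blobbed topological recursion. Summed into a generating series, the
identity says that a formal deformation $\tau$ of the involution exchanges
$x$ with a deformation of $-y$. Solvability follows by computing
$\tau\circ\tau$ in two ways, and both recursion kernels arise by
transporting regularity along $\tau$. The same tool shows that the
differentials are symmetric and that they solve the planar loop equations
of the quartic Kontsevich model.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Overview}

Branahl, Hock and Wulkenhaar \cite{BHW} conjectured that the correlators
$\omega_{g,n}$ of the quartic Kontsevich model satisfy the blobbed version
\cite{BS} of topological recursion \cite{EO}. For $g=0$ this was proved by
Hock and Wulkenhaar \cite{HW}. Their main theorem solves an
\emph{involution identity}, which makes sense for a general covering $x$
and involution $\iota$ of the Riemann sphere. A second theorem identifies
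the solution with that of the loop equations of the model. The proofs
compare iterated residues pole by pole and rest on a series of binomial and
tree identities.

Several related approaches have appeared since. The extended loop equations
of \cite{HW2} give the recursion for the model, where $\iota z=-z$, in genus
$g\leq1$; they do not treat the involution identity. Hock, Lindner and
Wulkenhaar \cite{HLW} obtain a reflection formula and a recursion in all
genera for a family built from equivariant topological recursion. They use
the universal $x$-$y$ duality \cite{ABDKS1}, which is a sum over graphs. A
parallel mechanism on an elliptic curve is found in \cite{ABDKS2}. Symmetry
of the $\omega_{0,n}$ in all arguments was proved in \cite{HSW} through an
identity for integer partitions.

We show that genus $0$ needs neither combinatorial identities nor duality
theory. Collect $y=-x\circ\iota$ and the primitives of all $\omega_{0,n}$
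into one series $Y=y+\dots$, and deform $\iota$ into the solution $\tau$ of
$Y\circ\tau=-x$. Then the whole involution identity is the equation
\[
  x\circ\tau=-Y\;.
\]
Everything follows from this equation, the residue theorem and the
Weierstra\ss{} preparation theorem. No result of the papers above enters
the proofs.

Some of the ideas have precursors. The closest is Hock's derivation
\cite{H} of the planar $x$-$y$ relations, in which loop insertion operators,
assumed to exist and to commute, act on a pair of mutually inverse
functions. That loop equations express regularity on the dual side is a
principle of \cite{ABDKS1,ABDKS2}. Viewing planar correlators as Taylor
coefficients of a deformed spectral curve goes back to \cite{EO}; see
\cite{KS} for the local picture at a ramification point. Our contribution is
to construct $\tau$ directly and to let it carry the whole proof.

\subsection{Statement of the result}

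Take a ramified covering $x:\Chat\to\Chat$ whose differential has only
simple zeros $\beta_1,\dots,\beta_r$, and write $\sigma_i\neq\mathrm{id}$
for the local involution at $\beta_i$ with $x\circ\sigma_i=x$. Take a
holomorphic involution $\iota\neq\mathrm{id}$ of $\Chat$ such that no
$\iota\beta_i$ is a ramification point of $x$. Put
\begin{equation}\label{om02}
  y=-x\circ\iota\;,\qquad
  \omega_{0,2}(u,z)=\frac{du\,dz}{(u-z)^2}
  -\frac{d(\iota u)\,dz}{(\iota u-z)^2}\;.
\end{equation}
This $\omega_{0,2}$ is the four-term expression of \cite{HW}, because
$\frac{du\,dz}{(u-z)^2}$ is M\"obius invariant. Throughout,
$I=\{u_1,\dots,u_m\}$, and a sum over $I_1\uplus\dots\uplus I_s=I$ runs over
all $s$-tuples of disjoint non-empty subsets with union $I$.

\begin{definition}[\cite{HW}]
Meromorphic differentials $\omega_{0,m+1}$ on $\Chat^{m+1}$, $m\geq1$,
satisfy the \emph{involution identity} if for all $m\geq2$
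\begin{align}
  &\omega_{0,m+1}(I,q)+\omega_{0,m+1}(I,\iota q)\label{flip}\\
  &=\sum_{s=2}^{m}\sum_{I_1\uplus\dots\uplus I_s=I}\frac1s
  \Res_{z\to q}\Big(\frac{dy(q)\,dx(z)}{(y(q)-y(z))^s}
  \prod_{j=1}^s\frac{\omega_{0,|I_j|+1}(I_j,z)}{dx(z)}\Big)\;.\nonumber
\end{align}
\end{definition}

\begin{theorem}[Hock--Wulkenhaar]\label{thm:main}
Exactly one solution of \eqref{flip} starts from \eqref{om02} and has the
property that, for $m\geq2$, the form $z\mapsto\omega_{0,m+1}(I,z)$ is
holomorphic
\begin{enumerate}
\item[(a)] wherever the right-hand side of \eqref{flip} is holomorphic,
\item[(b)] at all points $u_k$ and $\iota\beta_i$.
\end{enumerate}
This solution is generated by the recursion
\begin{align}
  \omega_{0,m+1}(I,z)
  &=\sum_{i=1}^r\Res_{q\to\beta_i}K_i(z,q)\sum_{I_1\uplus I_2=I}
  \omega_{0,|I_1|+1}(I_1,q)\,\omega_{0,|I_2|+1}(I_2,\sigma_i(q))
  \label{rec}\\
  &-\sum_{k=1}^m d_{u_k}\Big[\Res_{q\to\iota u_k}\tilde K(z,q,u_k)
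  \sum_{I_1\uplus I_2=I}d_{u_k}^{-1}
  \big(\omega_{0,|I_1|+1}(I_1,q)\,\omega_{0,|I_2|+1}(I_2,q)\big)\Big]
  \nonumber
\end{align}
with kernels
\[
  K_i(z,q)=\frac{\frac12\big(\frac{dz}{z-q}-\frac{dz}{z-\sigma_i(q)}\big)}
  {dx(\sigma_i(q))\,(y(q)-y(\sigma_i(q)))}\;,\qquad
  \tilde K(z,q,u)=\frac{\frac12\big(\frac{d(\iota z)}{\iota z-\iota q}
  -\frac{d(\iota z)}{\iota z-u}\big)}{dx(q)\,(y(q)-y(\iota u))}\;.
\]
For the family so generated, the right-hand side of \eqref{flip} is
invariant under $q\mapsto\iota q$.
\end{theorem}

Here $d_u^{-1}$ is integration in $u$ from a fixed base point. In \cite{HW}
this point is $\infty$; we will see that the choice is irrelevant.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and recovers the
symmetry theorem of \cite{HSW}. Section~\ref{sec:qkm} identifies the
solution with that of the quartic Kontsevich model.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

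\subsection{Tools and conventions}

All forms that we construct are rational in all variables, so we may take
the $u_k$ generic. The kernels and $\omega_{0,2}$ are built from forms
$\frac{dz}{z-a}-\frac{dz}{z-b}$, which are determined by their poles and
residues. We may therefore choose the coordinate $z$ such that all
$\beta_i$ and $\iota\beta_i$ are finite. For $J\subseteq I$ let
\[
  P_J=\{\beta_1,\dots,\beta_r\}\cup\iota J\;,\qquad\text{so that}\quad
  P_J\cap\iota P_J=\emptyset\;.
\]
The principal part of a $1$-form $\alpha$ at $a$ is
$\PP_a\alpha(z)=\Res_{q\to a}\frac{dz}{z-q}\alpha(q)$.

Functions and forms will have coefficients in the algebra
$\mathcal{A}=\mathbb{C}[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$. We write
$f=\sum_{J\subseteq I}t_Jf_J$ with $t_J=\prod_{u_k\in J}t_k$ and call
$f_\emptyset$ the \emph{leading term}. We say that $f$ is holomorphic or
rational if all $f_J$ are. It is invertible wherever $f_\emptyset$ is. For
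$g=g_\emptyset+n$, composition is defined by the finite Taylor sum
$f\circ g=\sum_{j\geq0}(f^{(j)}\circ g_\emptyset)\,n^j/j!$. It is
associative and obeys the chain rule. Two more familiar facts carry over.

\begin{enumerate}
\item[(F1)] \emph{Let $f$ be holomorphic at $a$ with $f_\emptyset'(a)\neq0$,
and let $c\in\mathcal{A}$ have leading term $f_\emptyset(a)$. Then $f(p)=c$
has a unique solution $p\in\mathcal{A}$ with leading term $a$, and
$\frac{f(z)-c}{z-p}$ is holomorphic and invertible at $z=a$.}

Indeed, $p$ is found degree by degree in the $t_k$, dividing only by
$f'_\emptyset(a)$. Then substitute $z'=p$ in the holomorphic function
$\frac{f(z)-f(z')}{z-z'}$.

\item[(F2)] \emph{If $g$ is meromorphic and $g_\emptyset$ biholomorphic near
$a$, then $\Res_a g^*\alpha=\Res_{g_\emptyset(a)}\alpha$ for every
meromorphic $1$-form $\alpha$.}

Indeed, for $\alpha=f\,dz$ the difference $g^*\alpha-g_\emptyset^*\alpha$ is
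the differential of $\sum_{j\geq1}(f^{(j-1)}\circ g_\emptyset)\,n^j/j!$.
\end{enumerate}

\subsection{The involution identity as a functional equation}

We first construct primitives $\varpi_J(z)$ of $\omega_{0,|J|+1}(J,z)$ with
respect to the variables in $J$. Given rational $1$-forms $\varpi_J$, put
\[
  W=\sum_{\emptyset\neq J\subseteq I}t_J\varpi_J\;,\qquad
  w=\frac{W}{dx}\;,\qquad Y=y+w\;.
\]
Let $S_J$ be the right-hand side of \eqref{flip} for the set $J$, with
$\varpi$ in place of $\omega$. It involves only $\varpi_{J'}$ with
$J'\subsetneq J$ and vanishes for $|J|=1$. Since $t_k^2=0$, the series
$S=\sum_Jt_JS_J$ is
\begin{equation}\label{S}
  S(q)=dy(q)\sum_{s\geq2}\frac1s\Res_{z\to q}
  \frac{w(z)^s\,dx(z)}{(y(q)-y(z))^s}
  =d\sum_{s\geq2}\frac{(-1)^s}{s!}\Big(\frac{d}{dy}\Big)^{s-2}
  \Big(w^{s-1}\frac{W}{dy}\Big)(q)\;,
\end{equation}
where the residue was evaluated in the coordinate $y$. We now \emph{define}
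recursively
\begin{equation}\label{def}
  \varpi_{\{u\}}=\frac{dz}{z-u}-\frac{dz}{z-\iota u}\;,\qquad
  \varpi_J=\sum_{a\in P_J}\PP_aS_J\quad\text{for }|J|\geq2\;.
\end{equation}
The last expression in \eqref{S} is exact, and it divides only by $dx$ and
$dy$, whose zeros are the $\beta_i$ and $\iota\beta_i$. By induction, $S_J$
is holomorphic outside $P_J\cup\iota P_J$, and
\begin{equation}\label{poles}
  \text{for $|J|\geq2$, the form $\varpi_J$ has poles only in $P_J$ and no
  residues.}
\end{equation}

By (F1) there is a unique rational $\tau$ with leading term $\iota$ such
that
\begin{equation}\label{tau}
  Y\circ\tau=-x\;.
\end{equation}
We need the classical Lagrange inversion formula in the following form.

\begin{lemma}\label{lem:lagrange}
For generic $q$ and $f$ holomorphic at $q$,
\[
  \Res_{z\to q}\,\log\Big(1+\frac{w(z)}{y(z)-y(q)}\Big)\,df(z)
  =f(q)-f(\tau(\iota q))\;.
\]
\end{lemma}

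\begin{proof}
The point $p=\tau(\iota q)$ has leading term $q$ and satisfies $Y(p)=y(q)$.
By (F1) the argument of the logarithm is
$\frac{Y(z)-Y(p)}{y(z)-y(q)}=\big(1-\frac{p-q}{z-q}\big)e(z)$, where $e$ is
holomorphic at $q$ with leading term $1$. The residue is therefore
$-\sum_{s\geq1}\frac{(p-q)^s}{s}\frac{f^{(s)}(q)}{(s-1)!}=f(q)-f(p)$.
\end{proof}

The term $s=1$, which is absent from the first sum in \eqref{S}, would be
$-W(q)$. Lemma~\ref{lem:lagrange} for $f=x$ thus gives
$S-W=(x\circ\tau\circ\iota-x)\,dy$. We pull back by $\iota$, use
$x\circ\iota=-y$ and $\iota^*dy=-dx$, and obtain
\begin{equation}\label{defect}
  W+\iota^*W-\iota^*S=\delta\,dx\;,\qquad\text{where}\quad
  \delta:=Y+x\circ\tau\;.
\end{equation}
Hence the involution identity $W+\iota^*W=S$ is equivalent to $\delta=0$.

\subsection{Symmetry of the involution identity}

The next proof is the usual argument of deformation theory that an
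obstruction is a cocycle.

\begin{proposition}\label{prop:exist}
The forms \eqref{def} satisfy $W+\iota^*W=S$. Equivalently,
\begin{equation}\label{swap}
  x\circ\tau=-Y\;,\qquad Y\circ\tau=-x\;.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ we have $\iota^*W=-W$ and $S=0$. Let
$m\geq2$. Setting $t_k=0$ gives the same construction for
$I\setminus\{u_k\}$, so $\delta$ is a multiple of $t_I$ by the induction
hypothesis. Thus $t_k\delta=0$ for all $k$, and
$\delta\circ\tau=\delta\circ\iota$. From \eqref{tau} and
$x\circ\tau=\delta-Y$ we get
\[
  x\circ(\tau\circ\tau)=x+\delta\circ\iota\;,\qquad
  Y\circ(\tau\circ\tau)=Y-\delta\;.
\]
By uniqueness in (F1), the first equation gives
$\tau\circ\tau=\mathrm{id}+v$ with $v=(\delta\circ\iota)/x'$, a multiple of
$t_I$. The second then reads $y'v=-\delta$. Eliminating $v$ yields
\[
  \delta\,dx=-(\delta\circ\iota)\,dy=\iota^*(\delta\,dx)\;.
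\]
By \eqref{defect}, this means $\iota^*S_I=S_I$.

The form $S_I-\varpi_I-\iota^*\varpi_I$ is therefore $\iota$-invariant. By
\eqref{def} and \eqref{poles} it is holomorphic outside $\iota P_I$. By
invariance it is holomorphic on all of $\Chat$, hence zero.
\end{proof}

In particular $v=0$, so $\tau$ is an involution. It remains to compute the
principal parts of $\varpi_I$ at the points $a\in P_I$. We do this by
transporting with $\tau$ what we know at $\iota a$.

\subsection{Poles at \texorpdfstring{$z=\beta_i$}{the ramification points}}

Fix $\beta=\beta_i$ and write $\bar f=f\circ\sigma_i$. The following lemma
contains the linear and quadratic loop equations \cite{BEO,BS}.

\begin{lemma}\label{lem:loop}
If $y(\beta)\neq\infty$, there are functions $A,B$, holomorphic at
$x(\beta)$, such that near $\beta$ and for all $\eta$
\begin{equation}\label{loop}
  (\eta-Y)(\eta-\bar Y)=\eta^2-A(x)\eta+B(x)\;.
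\end{equation}
\end{lemma}

\begin{proof}
At $\iota\beta$ the function $x$ is a local coordinate and $Y$ is
holomorphic. So $Y=F(x)$ there, with $F$ holomorphic at
$x(\iota\beta)=-y(\beta)$. Composing with $\tau$ gives, by \eqref{swap},
\[
  x+F(-Y)=0\qquad\text{on a punctured neighbourhood of }\beta\;.
\]
The leading term is $x+F_\emptyset(-y)=0$, and $y$ is a local coordinate at
$\beta$. Hence $\eta\mapsto x(\beta)+F_\emptyset(-\eta)$ has a zero of order
exactly two at $y(\beta)$. Regard the $t_k$ for a moment as small complex
variables. The Weierstra\ss{} preparation theorem then factorises
\[
  \xi+F(-\eta)=e(\xi,\eta)\,\big(\eta^2-A(\xi)\eta+B(\xi)\big)
\]
near $(\xi,\eta,t)=(x(\beta),y(\beta),0)$, with $e,1/e,A,B$ holomorphic.
Reduce this modulo the $t_k^2$. Since $\bar x=x$, both $Y$ and $\bar Y$ are
roots of $\eta^2-A(x)\eta+B(x)$. Their difference is invertible for
$z\neq\beta$, which gives \eqref{loop}.
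\end{proof}

\begin{proposition}\label{prop:beta}
For $m\geq2$,
\[
  \PP_{\beta_i}\varpi_I(z)=\Res_{q\to\beta_i}K_i(z,q)
  \sum_{I_1\uplus I_2=I}\varpi_{I_1}(q)\,\varpi_{I_2}(\sigma_i(q))\;.
\]
\end{proposition}

\begin{proof}
Let $y(\beta)\neq\infty$. Putting $\eta=y$ in \eqref{loop} shows that
$w\,(y-\bar y-\bar w)$ is holomorphic at $\beta$. So is $dx/(y-\bar y)$, and
hence so is their product
\[
  W-\frac{w\bar w\,dx}{y-\bar y}\;.
\]
Thus $\PP_\beta W(z)=\Res_{q\to\beta}\frac{dz}{z-q}
\frac{w\bar w\,dx}{y-\bar y}(q)$. The last factor is odd under $\sigma_i$,
so we may replace $\frac{dz}{z-q}$ by
$\frac12\big(\frac{dz}{z-q}-\frac{dz}{z-\sigma_i(q)}\big)$. The coefficient
of $t_I$ is the assertion.

If $y$ has a pole at $\beta$, necessarily simple, then both sides vanish.
Indeed, suppose inductively that the $\varpi_J$ with $J\subsetneq I$ are
holomorphic at $\beta$. In the last expression of \eqref{S}, each factor $w$
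then lowers the order of vanishing by at most one, $W/dy$ raises it by at
least two, and each $d/dy$ by at least one. So $S_I$ and $\varpi_I$ are
holomorphic at $\beta$. The kernel $K_i(z,q)$ is holomorphic at $q=\beta$ as
well.
\end{proof}

\subsection{Poles at \texorpdfstring{$z=\iota u_k$}{the reflected points}}
\label{sec:anti}

Fix $u=u_k$ and decompose every series as $f=f_0+t_kf_1$, with $f_0,f_1$
free of $t_k$. Then $Y_0$ and $\tau_0$ satisfy \eqref{swap}. They do not
depend on the generic point $u$, so they are holomorphic at $u$ and
$\iota u$. By \eqref{def} and \eqref{poles}, the form $W_1=Y_1dx$ has at $u$
a simple pole with residue $1$.

The coefficients of $t_k$ in \eqref{swap} are
$(x'\circ\tau_0)\,\tau_1=-Y_1$ and
$Y_1\circ\tau_0=-(Y_0'\circ\tau_0)\,\tau_1$. Therefore
\begin{equation}\label{odd}
  \tau_0^*W_1=(Y_1\circ\tau_0)(x'\circ\tau_0)\,d\tau_0
  =Y_1\,d(Y_0\circ\tau_0)=-W_1\;.
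\end{equation}

\begin{proposition}\label{prop:anti}
For $m\geq2$,
\[
  \PP_{\iota u}\varpi_I(z)=-\Res_{q\to\iota u}\tilde K(z,q,u)
  \sum_{I_1\uplus I_2=I}\varpi_{I_1}(q)\,\varpi_{I_2}(q)\;.
\]
\end{proposition}

\begin{proof}
The form $(x-x(u))W_1$ is holomorphic at $u$. Its pull-back by $\tau_0$ is
thus holomorphic at $\iota u$, and by \eqref{swap} and \eqref{odd} it equals
$(Y_0-y(\iota u))W_1$. Divide by $y-y(\iota u)$ and take the coefficient of
$t_{I\setminus\{u\}}$. It follows that
\[
  \varpi_I(q)+\frac12\sum_{I_1\uplus I_2=I}
  \frac{\varpi_{I_1}(q)\,\varpi_{I_2}(q)}{dx(q)\,(y(q)-y(\iota u))}
\]
has at most a simple pole at $q=\iota u$. The factor $\frac12$ appears
because we allow $u$ to lie in either $I_1$ or $I_2$. Multiplication by
\[
  \frac{dz}{z-q}-\frac{dz}{z-\iota u}
  =\frac{d(\iota z)}{\iota z-\iota q}-\frac{d(\iota z)}{\iota z-u}
\]
removes this pole, so the product has no residue at $q=\iota u$. Since
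$\varpi_I$ has no residue, its contribution is $\PP_{\iota u}\varpi_I(z)$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

Put $\omega_{0,m+1}(I,z)=d_{u_1}\cdots d_{u_m}\varpi_I(z)$. For $m=1$ this
is \eqref{om02}.

\emph{Existence.} Each $u_k$ occurs in exactly one factor of each term of
$S_I$. So Proposition~\ref{prop:exist} gives \eqref{flip}, and with it the
invariance of the right-hand side. For $m\geq2$ the two terms on the left of
\eqref{flip} have their poles in the disjoint sets $P_I$ and $\iota P_I$.
This gives (b), and also (a), because no pole can cancel.

\emph{Uniqueness.} Let a second solution agree with ours for all sets
smaller than $I$. It has the same right-hand side in \eqref{flip}, so by (a)
and (b) its poles lie in $P_I$. The difference of the two solutions is odd
under $\iota$. Its poles therefore lie in $P_I\cap\iota P_I=\emptyset$, and
it vanishes.

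\emph{Recursion.} Insert Propositions~\ref{prop:beta} and~\ref{prop:anti}
into $\varpi_I=\sum_{a\in P_I}\PP_a\varpi_I$ and apply
$d_{u_1}\cdots d_{u_m}$. The points $\beta_i$ give the first line of
\eqref{rec}. At $\iota u_k$, the $d_{u_l}$ with $l\neq k$ pass through the
residue and the kernel. They turn $\varpi_{I_1}\varpi_{I_2}$ into a primitive
in $u_k$ of $\omega_{0,|I_1|+1}\,\omega_{0,|I_2|+1}$. Normalising this
primitive at a base point changes it by a rational term independent of
$u_k$. Such a term is holomorphic at $q=\iota u_k$, as is
$\tilde K(z,q,u_k)$, and does not contribute. We obtain the second line of
\eqref{rec}. \qed

\subsection{Symmetry in all arguments}

Riemann's bilinear argument now gives the main result of \cite{HSW}.

\begin{corollary}
Every $\omega_{0,n}$ is symmetric in all its arguments.
\end{corollary}

\begin{proof}
Symmetry in the first $n-1$ arguments holds by construction. For a generic
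point $u\notin I$ let
$\Omega_u(z)=\sum_{J\subseteq I}t_J\,\omega_{0,|J|+2}(J,u,z)$. Applying $d_u$
to \eqref{odd} for the set $I\cup\{u\}$ gives $\tau^*\Omega_u=-\Omega_u$.
As $\Omega_u$ has no residues, it has a rational primitive $\Phi_u$ in $z$.
We choose the constant of integration such that $\Phi_u\circ\tau=-\Phi_u$.

For a second generic point $u'$, the form $\Phi_u\Omega_{u'}$ is
$\tau$-invariant. By (F2) it has equal residues at $a$ and $\iota a$. It is
holomorphic on $\iota P_I$, so it has no residues on $P_I$. Its other poles
are $u,\iota u,u',\iota u'$, and the residue theorem gives
$-2\Omega_{u'}(u)+2\Omega_u(u')=0$. This is the symmetry in the last two
arguments.
\end{proof}

\section{The quartic Kontsevich model}\label{sec:qkm}

\subsection{Loop equations}

The spectral curve of the model \cite{SW,BHW} is given by $\iota z=-z$ and
\[
  x(z)=z-\frac{\lambda}{N}\sum_{l=1}^d\frac{\varrho_l}{\varepsilon_l+z}\;,
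  \qquad x(\varepsilon_l)=e_l\;,\qquad \varrho_l\,x'(\varepsilon_l)=r_l\;.
\]
Here $e_1,\dots,e_d>0$ are the distinct eigenvalues of the external matrix
and $r_l\geq1$ their multiplicities. The poles $\infty,\varepsilon_l$ of $y$
are thus not ramification points of $x$. We write
$x^{-1}(x(q))=\{q,\hat q^1,\dots,\hat q^d\}$. The values of $y$ on a generic
fibre are distinct, since they tend to $\infty,-e_1,\dots,-e_d$ for
$q\to\infty$.

We take the curve generic in the following sense: the $\beta_i$ are simple,
and
\begin{equation}\label{generic}
  x(z)=x(\beta_i)\text{ and }y(z)=y(\beta_i)\quad\text{only for }z=\beta_i\;.
\end{equation}
This is used tacitly in \cite[Sec.~3.7]{HW}, where the edge weights must be
regular at $\beta_i$. It holds for small $\lambda\neq0$. Indeed, as
$\lambda\to0$, two simple ramification points tend to each $-e_l$, the other
points of their fibres tend to the $-e_{l'}$ with $l'\neq l$, and
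$y(z)\to z$ near all these points.

The planar loop equations of \cite[App.~E]{BHW}, as listed in
\cite[Sec.~3.2]{HW}, couple the forms $\varpi_J$ to auxiliary functions
$\tilde{\mathfrak t}_{0,|J|}(J\|z,q|)$ and $\mathfrak v_{0,|J|}(J\|q)$. Let
$T(z,q)$ and $V(q)$ be their generating series, with leading terms $1$ and
$0$. In an expression $t_kf(u_k)$ we always set $t_k=0$ in $f$ before
evaluating. With $p_j=-\hat q^j$ the equations read
\begin{align}
  H(\xi,q)&:=1+\sum_{j=1}^d\frac{W}{dy}(p_j)\,\frac{T(p_j,q)}{\xi-x(p_j)}
  +\sum_{k=1}^m\frac{t_kT(u_k,q)}{(\xi-x(u_k))(x(q)+y(u_k))}\;,\label{L1}\\
  T(z,q)&=H(x(z),q)-\frac{w(z)\,T(z,q)}{x(q)+y(z)}\;,\qquad
  V(q)=1-H(x(-q),q)\;,\label{L2}\\
  \varpi_I(z)&=[t_I]\Big(\sum_{a\in P_I}\PP_a(WV)(z)
  +\sum_{k=1}^m\frac{t_kV(u_k)\,dz}{z+u_k}\Big)\qquad\text{for }m\geq2\;,
  \label{L3}
\end{align}
where $[t_I]$ extracts a coefficient. The initial value is
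$\varpi_{\{u\}}=\frac{dz}{z-u}-\frac{dz}{z+u}$.

\begin{theorem}[Hock--Wulkenhaar]\label{thm:qkm}
The forms \eqref{def} are the unique solution of \eqref{L1}--\eqref{L3}.
Consequently the planar correlators $d_{u_1}\cdots d_{u_m}\varpi_I$ of the
quartic Kontsevich model satisfy \eqref{flip} and \eqref{rec}.
\end{theorem}

The equations determine $\varpi_I$, and then $H_I,T_I,V_I$, from the
coefficients for smaller sets. So it suffices to verify them for the series
$W$ of Section~\ref{sec:proof}.

\subsection{A reciprocity law}

Consider the rational function
\begin{equation}\label{Q}
  Q(\xi,\eta)=\prod_{p:\,x(p)=\eta}\frac{\xi+Y(p)}{\xi+y(p)}\;
  \prod_{k=1}^m\Big(1+\frac{t_k}{(\xi-x(u_k))(\eta+Y(u_k))}\Big)\;.
\end{equation}
Products of this shape solve the extended loop equations in \cite{HW2},
where their symmetry is inherited from the matrix model. We derive it from
\eqref{swap}, as in the usual proof of Weil reciprocity.

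\begin{lemma}\label{lem:Q}
$Q(\xi,\eta)=Q(\eta,\xi)$.
\end{lemma}

\begin{proof}
For generic $\xi,\eta$ we list the residues of the rational form
\[
  \alpha=\log\Big(1+\frac{w}{\xi+y}\Big)\frac{dx}{x-\eta}\;.
\]
It is holomorphic at the poles of $x$, where $w$ vanishes. It has no residue
at $\beta_i$, because $\alpha+\sigma_i^*\alpha$ is holomorphic there by
Lemma~\ref{lem:loop}.

At a point $p$ with $x(p)=\eta$ the residue is
$\log\frac{\xi+Y(p)}{\xi+y(p)}$. The zeros of $\xi+y$ are the points $-p$
with $x(p)=\xi$. There Lemma~\ref{lem:lagrange} for $f=\log(x-\eta)$,
together with \eqref{swap}, gives the residue
$-\log\frac{\eta+Y(p)}{\eta+y(p)}$.

In the notation of Section~\ref{sec:anti}, the poles at $\pm u_k$ come from
$t_k\alpha_1$, where
\[
  \alpha_1=-\frac{W_1}{(\eta-x)(\xi+Y_0)}\;,\qquad
  \tau_0^*\alpha_1=\frac{W_1}{(\xi-x)(\eta+Y_0)}
\]
by \eqref{swap} and \eqref{odd}. By (F2), the residues at $u_k$ and $-u_k$
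are therefore
\[
  -\frac{t_k}{(\eta-x(u_k))(\xi+Y(u_k))}\qquad\text{and}\qquad
  \frac{t_k}{(\xi-x(u_k))(\eta+Y(u_k))}\;.
\]
Since $\log(1+t_kc)=t_kc$, the sum of all residues is
$\log Q(\xi,\eta)-\log Q(\eta,\xi)$, and it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qkm}}

\begin{lemma}\label{lem:H}
Equation \eqref{L1} and the first equation in \eqref{L2} are solved by
\[
  H(\xi,q)=\frac{\xi+y(q)}{\xi+Y(q)}\,Q(\xi,x(q))\;,\qquad
  T(z,q)=\frac{x(q)+y(z)}{x(q)+Y(z)}\,H(x(z),q)\;.
\]
\end{lemma}

\begin{proof}
The formula for $T$ is a rearrangement of the first equation in \eqref{L2}.
Let $q$ be generic. The function $H$ is the product \eqref{Q} without the
factor $p=q$. It equals $1$ at $\xi=\infty$ and has at most simple poles, at
$\xi=x(u_k)$ and $\xi=-y(\hat q^j)=x(p_j)$. We show that \eqref{L1} is its
partial fraction decomposition.

The residue at $x(u_k)$ is
$\frac{t_kH(x(u_k),q)}{x(q)+Y(u_k)}=\frac{t_kT(u_k,q)}{x(q)+y(u_k)}$, as
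required. Next, $T$ is holomorphic at $z=p_j$. Indeed, by \eqref{swap} its
only possibly singular factors combine to
\[
  \frac{x(q)+y(z)}{x(z)+y(\hat q^j)}\cdot
  \frac{x(z)+Y(\hat q^j)}{x(q)+Y(z)}
  =\frac{y(z)-y(p_j)}{x(z)-x(p_j)}\cdot
  \frac{x(z)-x(\tau(\hat q^j))}{Y(z)-Y(\tau(\hat q^j))}\;,
\]
which is holomorphic by (F1). Now $H(x,q)\,dx=T\,dx+\frac{WT}{y-y(p_j)}$
shows that the residue of $H$ at $x(p_j)$ is $\frac{W}{dy}(p_j)\,T(p_j,q)$.
\end{proof}

It remains to verify \eqref{L3}. Define $V$ by \eqref{L2} and put
$\Theta=W(1-V)$. Explicitly,
\begin{equation}\label{Theta}
  \Theta(q)=W(q)\prod_{j=1}^d\frac{Y(\hat q^j)-y(q)}{y(\hat q^j)-y(q)}
  \prod_{k=1}^m\Big(1+\frac{t_k}{(x(-q)-x(u_k))(x(q)+Y(u_k))}\Big)\;.
\end{equation}

\emph{The form $\Theta$ is holomorphic at $\beta_i$.} The product of $W$
with the factor $\hat q^j=\sigma_i(q)$ is
$(Y-y)(\bar Y-y)\frac{dx}{\bar y-y}$, which is holomorphic by
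Lemma~\ref{lem:loop}. The other factors are holomorphic by \eqref{generic}.
If two of the $\hat q^j$ meet at another ramification point, we apply
Lemma~\ref{lem:loop} there to the product of their two factors.

\emph{The form $\Theta$ is odd under $\iota$.} By Lemma~\ref{lem:H},
$Q(x(z),x(q))=\big(1+\frac{w(q)}{x(z)-x(-q)}\big)H(x(z),q)$. Hence
\[
  (z+q)\,Q(x(z),x(q))\Big|_{z=-q}=\frac{\Theta(q)}{x'(q)\,x'(-q)\,dq}\;.
\]
The left-hand side is even in $q$ by Lemma~\ref{lem:Q}, so
$\iota^*\Theta=-\Theta$.

At $q=u_k$ only the factor $W$ in \eqref{Theta} is singular. So $\Theta$ has
there a simple pole with residue $t_k(1-V(u_k))$. Being odd, it has at
$-u_k$ a simple pole with the opposite residue. Altogether,
\[
  \sum_{a\in P_I}\PP_a(W-WV)(z)
  =-\sum_{k=1}^m\frac{t_k(1-V(u_k))\,dz}{z+u_k}\;.
\]
For $m\geq2$ the coefficient of $t_I$ is \eqref{L3}, by \eqref{poles}. \qed

\section{Conclusion and outlook}

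The involution identity says that the symmetry $(x,y)\mapsto(-y,-x)$ of the
spectral curve survives the deformation $y\mapsto Y$. Its consistency, both
recursion kernels, the symmetry of the $\omega_{0,n}$ and the link to the
matrix model are all consequences of \eqref{swap}. Our argument is confined
to genus $0$, where the correlators assemble into a deformed curve. It would
be interesting to know whether the reflection formula of \cite{HLW} for
$g>0$ admits an obstruction argument like that of
Proposition~\ref{prop:exist}.

\end{document}
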